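\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SIGN}{SIGN}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\Elim}{Elim}
\DeclareMathOperator{\TaQu}{TaQu}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{A short algebraic proof of elementary recursive\\ quantifier elimination for real closed fields}
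\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrucci and Roy proved, by purely algebraic means, a quantifier elimination theorem for real closed fields with elementary recursive bounds. We give a simpler algebraic proof with the same bounds. It needs no subresultants, no linear systems for sign determination, no ordering of roots and no case distinction on leading coefficients.
\end{abstract}

\section{Introduction}

Quantifier elimination for real closed fields is due to Tarski \cite{Tar}. His proof is algebraic, as are those of Seidenberg \cite{Sei} and Cohen \cite{Coh}, but these proofs do not give elementary recursive bounds. Such bounds follow from cylindrical algebraic decomposition \cite{Col} and from the critical point method (see \cite{BPR}), both of which are justified by arguments on connected components of semialgebraic sets.

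Perrucci and Roy \cite{PR} obtained elementary recursive bounds by algebra alone. They were motivated by the effective Positivstellensatz \cite{LPR} and by formal verification. To eliminate one variable, they split into cases according to the degrees of the specialized polynomials. In each case they compute Tarski queries from minors of Hermite matrices, by a rule from subresultant theory. They then apply the sign determination algorithm \cite{BKR,Can,BPR}, together with a result on the products it queries, and finally sort all the roots by their Thom encodings.

The purpose of this note is to give a simpler proof of their theorem. We keep from \cite{PR} the plan of eliminating one variable at a time, using Tarski queries of products of logarithmically many derivatives. The machinery just described is replaced by two observations.
\begin{itemize}
\item In any nonempty set of real roots of $P$, some root is singled out by the signs of at most $\log_2\deg P$ derivatives. A sum of signs taken over this one root is simply the sign at this root. So we can read off all the signs there, subtract the root from every sum, and repeat (Proposition \ref{peel}).
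\item The Tarski query of $A$ for $P$ is the signature of the Bezout matrix of $P(1+A^2)$ and $P'A$. This matrix has no denominators, and the statement survives every specialization, even one that turns $P$ into $0$ (Lemma \ref{bezout}).
\end{itemize}

Both observations adapt known ideas. Singling out a vector by halving, and then removing it, is familiar in learning theory as recursive teaching (see \cite{DFSZ}). The halving argument is applied to Thom encodings in \cite[Section 2.6]{Mei}. Decoding a table of sums by repeatedly finding a sum with one term is the principle of invertible Bloom lookup tables \cite{GM}. The link between Bezout matrices and real roots goes back to Hermite and Hurwitz (see \cite{KN}); the factor $1+A^2$ only serves to remove the pole at infinity. We obtain signatures from characteristic polynomials by Descartes' rule, as is done for quantifier elimination in \cite{Wei}.

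We fix a real closed field $\R$ and a subring $\D$. Families of polynomials are finite indexed lists. For a family $\cF\subset\R[x_1,\dots,x_k]$, the set of its \emph{realizable sign conditions} is
\[
\SIGN(\cF)=\{\sign(\cF(\upsilon)) \mid \upsilon\in\R^k\}\subset\{-1,0,1\}^{\cF}.
\]
We put $\bit(d)=\lfloor\log_2 d\rfloor+1$ for $d\ge1$, and $\bit(0)=1$. The explicit families $\Elim_i(\cF)\subset\D[x_1,\dots,x_i]$ in the following statement are given in Definition \ref{iterate}.

\begin{theorem}[Perrucci and Roy]\label{main}
Let $\cF\subset\D[x_1,\dots,x_k]$ consist of $s$ polynomials of degree at most $d$, and let $\Phi$ be a quantifier free formula whose atoms are sign conditions on members of $\cF$. Let $1\le i\le k-1$ and ${\rm Qu}_{i+1},\dots,{\rm Qu}_k\in\{\forall,\exists\}$. Then, for some $T_\Phi\subset\SIGN(\Elim_i(\cF))$, the formula
${\rm Qu}_{i+1}x_{i+1}\dots{\rm Qu}_kx_k\,\Phi$
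is equivalent to
\[
\Psi=\bigvee_{\tau\in T_\Phi}\big(\sign(\Elim_i(\cF))=\tau\big).
\]
With $\delta=\max\{2,d\}$, the family $\Elim_i(\cF)$ has at most
\[
s^{2^{k-i}}\delta^{(16^{k-i}-1)\bit(d)}
\quad\text{members, of degree at most}\quad
4^{\frac{4^{k-i}-1}{3}}d^{4^{k-i}},
\]
and $\Psi$ can be computed with
$O\big(s^{2^k}\delta^{\bit(d)(16^k+(k-1)4^{k+1})}\big)$
operations in $\D$.
\end{theorem}

Section \ref{sec:prelim} contains the two observations, Section \ref{sec:one} eliminates one variable, and Section \ref{sec:main} completes the proof. Our families $\Elim_i(\cF)$ are simpler to define than those of \cite{PR}. An appendix, on which nothing else depends, shows that the same argument also proves Theorem \ref{main} for the original families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity and classical facts}

As in \cite{PR}, we count ring operations in $\D$. Reading the sign of an element of $\D$ is free, and so is computing with signs and auxiliary rational numbers. We say that some data \emph{determine} other data when the latter are obtained from the former by such a free computation. Berkowitz's algorithm \cite{Ber} computes the characteristic polynomial of an $n\times n$ matrix over any commutative ring with $O(n^4)$ ring operations.

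We use the following textbook facts, all of which have algebraic proofs (see \cite{BPR}). The field $\CC=\R[\sqrt{-1}]$ is algebraically closed. Polynomials in $\R[y]$ have the intermediate value property, and are monotone on any interval where the derivative has constant sign. A symmetric matrix $M$ over $\R$ is orthogonally diagonalizable, and its signature $\Si(M)$ is invariant under congruence. Descartes' rule of signs is exact for a polynomial with all its roots in $\R$. Applied to $\chi(t)=\det(tI-M)$, it gives
\begin{equation}\label{descartes}
\Si(M)=\Var(\chi(t))-\Var(\chi(-t)),
\end{equation}
where $\Var$ counts the sign changes in the sequence of nonzero coefficients.

\subsection{Short Thom encodings}

For nonzero $P\in\R[y]$, let $Z(P)$ be its set of roots in $\R$. We put $Z(0)=\emptyset$.

\begin{defn}
Let $d\ge1$ and let $P\in\R[y]$ have degree at most $d$. A \emph{test} prescribes the signs of at most $\bit(d)-1$ of the derivatives $P',\dots,P^{(d-1)}$, possibly of none. A point \emph{passes} the test if these derivatives have the prescribed signs there.
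\end{defn}

\begin{lemma}\label{isolate}
For every nonempty $Y\subset Z(P)$, some test is passed by exactly one point of $Y$.
\end{lemma}

\begin{proof}
We first recall why the derivatives separate the roots (Thom's lemma, see \cite{CR}). Let $\theta<\theta'$ be in $Z(P)$. The sign of $P$ is not constant on $[\theta,\theta']$, so there is a largest $h$ such that the sign of $P^{(h)}$ is not constant there, and $h\le d-1$. Then $P^{(h)}$ is monotone on $[\theta,\theta']$, so its signs at $\theta$ and $\theta'$ differ. In particular $h\ne0$.

If $\#Y\ge2$, we can therefore choose one of $P',\dots,P^{(d-1)}$ whose sign is not constant on $Y$. Prescribe the least frequent of the signs it takes on $Y$. At least one point remains, and at most half of them. Repeat with the remaining points until only one is left. This takes at most $\lfloor\log_2d\rfloor=\bit(d)-1$ steps.
\end{proof}

\subsection{Tarski queries}

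For $P,A\in\R[y]$, the \emph{Tarski query} of $A$ for $P$ is
\[
\TaQu(A;P)=\sum_{\theta\in Z(P)}\sign A(\theta).
\]

\begin{defn}
Let $P$ and $A$ be polynomials in $y$ over a commutative ring. Put $F=P(1+A^2)$ and $G=P'A$, and let $n\ge1$ bound the degrees of $F$ and $G$. The symmetric matrix $\Bez_n(P;A)=(B_{ab})_{0\le a,b<n}$ is defined by
\[
B(x,y)=\frac{F(x)G(y)-F(y)G(x)}{x-y}=\sum_{0\le a,b<n}B_{ab}\,x^ay^b.
\]
\end{defn}

\begin{lemma}\label{bezout}
For all $P,A\in\R[y]$, we have $\Si(\Bez_n(P;A))=\TaQu(A;P)$.
\end{lemma}

\begin{proof}
If $G=0$, then $P$ is constant or $A=0$, and both sides vanish. Otherwise $\deg G<\deg F$. Since $1+A^2$ has no root in $\R$, partial fractions give
\[
\frac GF=\frac{P'}{P}\cdot\frac{A}{1+A^2}
=\sum_{\theta\in Z(P)}\frac{r_\theta}{y-\theta}+\frac JH+\frac{\overline J}{\overline H},
\qquad r_\theta=\frac{\mu_\theta A(\theta)}{1+A(\theta)^2}.
\]
Here $\mu_\theta$ is the multiplicity of $\theta$ in $P$, the factor $H\in\CC[y]$ of $F$ collects the roots with positive imaginary part, with their multiplicities, and $\deg J<\deg H$.

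Apply the linear map $f\mapsto F(x)F(y)\frac{f(y)-f(x)}{x-y}$ to this identity. With $U_\theta=F/(y-\theta)$ and $V_a=y^aF/H$ for $0\le a<\deg H$, we get
\[
B(x,y)=\sum_\theta r_\theta\,U_\theta(x)U_\theta(y)+2\,{\rm Re}\sum_{a,b}\kappa_{ab}\,V_a(x)V_b(y),
\]
where the $\kappa_{ab}\in\CC$ are the coefficients of $(H(x)J(y)-H(y)J(x))/(x-y)$.

Identify a polynomial of degree less than $n$ with the linear form on $\R^n$ having the same coefficients. The quadratic form of $\Bez_n(P;A)$ is then
\[
\sum_\theta r_\theta U_\theta^2+2\,{\rm Re}\sum_{a,b}\kappa_{ab}V_aV_b.
\]
By uniqueness of partial fractions, the $U_\theta$, $V_a$, $\overline V_a$ are linearly independent. So the $U_\theta$, ${\rm Re}\,V_a$, ${\rm Im}\,V_a$ are part of a coordinate system on $\R^n$. The second summand has signature $0$, because the change of coordinates that multiplies every $V_a$ by $\sqrt{-1}$ turns it into its opposite. The first has signature $\sum_\theta\sign r_\theta=\TaQu(A;P)$.
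\end{proof}

\subsection{Signs at the roots}

\begin{notation}
We write $\Pi_{d,j}(P)$ for the list of products of at most $j$ of the derivatives $P',\dots,P^{(d-1)}$, each raised to the power $1$ or $2$. It includes the empty product $1$ and has at most $(2d)^j$ members.
\end{notation}

\begin{proposition}\label{peel}
Let $d\ge1$, let $P\in\R[y]$ have degree at most $d$, and let $\cG\subset\R[y]$ be a family that includes $1,P',\dots,P^{(d-1)}$. The integers
\[
\TaQu(WQ;P),\qquad W\in\Pi_{d,\bit(d)-1}(P),\quad Q\in\cG,
\]
determine the set $\{\sign(\cG(\theta))\mid\theta\in Z(P)\}$.
\end{proposition}

\begin{proof}
For $Y\subset Z(P)$, consider the table with one row for each test $C$, one column for each $Q\in\cG$, and entries
\[
S_Y(C,Q)=\sum_{\theta\in Y,\ \theta\text{ passes }C}\sign Q(\theta).
\]
For a sign $\sigma$, the indicators of $\sigma=0$ and $\sigma=\pm1$ are $1-\sigma^2$ and $(\sigma^2\pm\sigma)/2$. Multiplying out, the indicator of a test is an explicit rational combination of the functions $\sign W$ with $W\in\Pi_{d,\bit(d)-1}(P)$. So the given integers determine $S_{Z(P)}$.

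Suppose that $S_Y$ is known, and look for a row $C$ with $S_Y(C,1)=1$. If there is none, then $Y=\emptyset$ by Lemma \ref{isolate}, and we stop. Otherwise exactly one $\theta\in Y$ passes $C$, and row $C$ is the vector $\sign(\cG(\theta))$, which we output. This vector includes the signs of the derivatives of $P$, so it tells us which tests $\theta$ passes. Subtracting it from the rows of these tests gives $S_{Y\setminus\{\theta\}}$, and we repeat.
\end{proof}

\section{Eliminating one variable}\label{sec:one}

Let $u=(u_1,\dots,u_\ell)$ be parameters, with $\ell\ge0$. Derivatives are taken with respect to $y$, and degrees are total degrees.

\begin{defn}\label{elim}
Let $\cF\subset\D[u,y]$ be a family, and let $d$ be the least positive integer bounding its degrees. Let $\cG$ consist of $1$ and of all $P^{(h)}$ with $P\in\cF$ and $0\le h\le d$. The family $\Elim(\cF)\subset\D[u]$ consists of the polynomials $P(u,0)$ for $P\in\cF$, and of the non-leading coefficients of the characteristic polynomials of the matrices
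\[
\Bez_{3d^2}(P;WQ),\qquad P\in\cF,\quad W\in\Pi_{d,\bit(d)-1}(P),\quad Q\in\cG.
\]
\end{defn}

The size $3d^2$ is large enough. Indeed $2(\bit(d)-1)\le d$, so $A=WQ$ has degree at most $d(d-1)+d=d^2$, and
\begin{equation}\label{degFG}
\deg P(1+A^2)\le 2d^2+d,\qquad \deg P'A\le d^2+d-1.
\end{equation}

\begin{proposition}\label{onevar}
For $\upsilon\in\R^\ell$, the signs of $\Elim(\cF)$ at $\upsilon$ determine $\SIGN(\cF(\upsilon,y))$.
\end{proposition}

\begin{proof}
Write $P_\upsilon=P(\upsilon,y)$ and $Z=\bigcup_{P\in\cF}Z(P_\upsilon)$. Forming derivatives, products, the matrices $\Bez_{3d^2}$ and their characteristic polynomials commutes with substituting $\upsilon$ for $u$, whether or not degrees drop. By (\ref{descartes}) and Lemma \ref{bezout}, the given signs therefore determine all the queries $\TaQu(W_\upsilon Q_\upsilon;P_\upsilon)$. By Proposition \ref{peel}, applied to each $P_\upsilon$, they determine
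\[
\Sigma=\{\sign(\cG(\upsilon,\theta))\mid\theta\in Z\}.
\]

If $\Sigma=\emptyset$, each $P_\upsilon$ has constant sign, namely that of $P(\upsilon,0)$. Otherwise $Z$ cuts $\R$ into open intervals, each with an endpoint in $Z$, on which the signs of $\cF(\upsilon,y)$ are constant. So $\SIGN(\cF(\upsilon,y))$ consists of the sign vectors at, just to the right of, and just to the left of the points $\theta\in Z$. Taylor's formula gives all three from $\sign(\cG(\upsilon,\theta))$. Indeed, if $h$ is least with $\sigma=\sign P_\upsilon^{(h)}(\theta)\ne0$, then $P_\upsilon$ has sign $\sigma$ just to the right of $\theta$ and $(-1)^h\sigma$ just to the left. If there is no such $h\le d$, then $P_\upsilon=0$.
\end{proof}

\begin{lemma}\label{bounds}
Let $\cF$ have at most $s$ members, of degree at most $d$, with $d\ge1$. Then $\Elim(\cF)$ has at most $s^2(2d)^{\bit(d)+3}$ members, of degree at most $4d^4$. It can be computed with $O(s^2(2d)^{\bit(d)+8})$ ring operations in $\D[u]$.
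\end{lemma}

\begin{proof}
The bounds increase with $d$, so we may take $d$ as in Definition \ref{elim}. There are at most $s\cdot(2d)^{\bit(d)-1}\cdot3sd$ matrices, of size $n=3d^2$. Hence
\[
\#\Elim(\cF)\le s+9s^2d^3(2d)^{\bit(d)-1}\le s^2(2d)^{\bit(d)+3}.
\]
Each matrix is formed with $O(n^3)$ operations, and its characteristic polynomial with $O(n^4)=O(d^8)$ operations. This gives the cost.

By (\ref{degFG}), $\deg F+\deg G\le 3d^2+2d-1\le4d^2$. So a nonzero entry $B_{ab}$ has degree at most $4d^2-1-a-b$. The indices of a principal minor of order $r$ add up to at least $r(r-1)/2$, so this minor has degree at most
\[
r(4d^2-1)-r(r-1)=r(4d^2-r)\le4d^4.
\]
Up to sign, the coefficients of a characteristic polynomial are sums of principal minors.
\end{proof}

\section{Main result}\label{sec:main}

\begin{defn}\label{iterate}
For $\cF\subset\D[x_1,\dots,x_k]$, put $\Elim_k(\cF)=\cF$. For $h=k-1,\dots,0$, put $\Elim_h(\cF)=\Elim(\Elim_{h+1}(\cF))$, taking $u=(x_1,\dots,x_h)$ and $y=x_{h+1}$.
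\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cE_h=\Elim_h(\cF)$.

\emph{The formula.} From each $\tau\in\SIGN(\cE_h)$ with $h<k$, Proposition \ref{onevar} computes a set $\Gamma_h(\tau)$ that equals $\SIGN(\cE_{h+1}(\upsilon,x_{h+1}))$ for every $\upsilon\in\R^h$ realizing $\tau$. The only element of $\SIGN(\cE_0)$ is known, since $\cE_0\subset\D$. Moreover $\SIGN(\cE_{h+1})$ is the union of the sets $\Gamma_h(\tau)$. So we obtain all the sets $\SIGN(\cE_h)$ in turn.

Let $T_k$ be the set of elements of $\SIGN(\cF)$ that make $\Phi$ true. For $h=k-1,\dots,i$, let
\[
T_h=\{\tau\in\SIGN(\cE_h)\mid ({\rm Qu}_{h+1}\,\sigma\in\Gamma_h(\tau))\ \ \sigma\in T_{h+1}\}.
\]
By descending induction on $h$, a point $\upsilon\in\R^h$ satisfies ${\rm Qu}_{h+1}x_{h+1}\dots{\rm Qu}_kx_k\,\Phi$ if and only if $\sign(\cE_h(\upsilon))\in T_h$. We take $T_\Phi=T_i$. Operations in $\D$ are needed only to compute the families $\cE_h$.

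\emph{Degree and number.} If $d=0$, all the polynomials are constants, and the other two bounds are the same as for $d=1$. So let $d\ge1$, and put
\[
\beta=\bit(d),\qquad d_j=4^{\frac{4^j-1}{3}}d^{4^j},\qquad s_j=s^{2^j}\delta^{(16^j-1)\beta}.
\]
We have $2d_j\le(2d)^{4^j}\le\delta^{2\cdot4^j}$ and $\bit(d_j)\le\log_2(2d_j)\le2\beta4^j$. Hence, for $c\ge0$,
\begin{equation}\label{growth}
(2d_j)^{\bit(d_j)+c}\le\delta^{4\beta16^j+2c4^j}.
\end{equation}
It follows by induction on $j$ that $\cE_{k-j}$ has at most $s_j$ members, of degree at most $d_j$. Indeed, Lemma \ref{bounds} and (\ref{growth}) with $c=3$ bound the next degree by $4d_j^4=d_{j+1}$ and the next number by $s_j^2\delta^{10\beta16^j}\le s_{j+1}$.

\emph{Complexity.} Apply Lemma \ref{bounds} and (\ref{growth}) with $c=8$ and $j=k-1\ge1$. Each of the $k$ steps takes $O(s_{k-1}^2\delta^{8\beta16^{k-1}})$ ring operations on polynomials. As $s_{k-1}^2\le s^{2^k}\delta^{2\beta16^{k-1}}$ and $k\le\delta^{16^{k-1}}$, the total is $O(s^{2^k}\delta^{\beta16^k})$.

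These polynomials have at most $k-1$ variables. All the outputs have degree at most $d_k$, so we may compute modulo the monomials of higher degree. At most $(2d_k)^{k-1}$ monomials remain, and one ring operation costs
$O((2d_k)^{2(k-1)})=O(\delta^{(k-1)4^{k+1}})$
operations in $\D$. Multiplying the two estimates gives the stated bound.
\end{proof}

\begin{remark}
The proof uses only linear algebra and the elementary algebra of univariate polynomials over $\R$. Like the proof in \cite{PR}, it involves neither connected components nor continuity of roots.
\end{remark}

\begin{remark}
The degrees are in fact smaller than stated. From $\deg WQ\le(2\bit(d)-1)d$ we get $\deg F+\deg G\le6d\bit(d)$. The proof of Lemma \ref{bounds} then gives the bound $9d^2\bit(d)^2$ as well as $4d^4$.
\end{remark}

\appendix
\section{The original eliminating family}

Section \ref{sec:main} uses only Proposition \ref{onevar} and Lemma \ref{bounds}. We check both for the operator of \cite{PR}, written here $\Elim^*$, so that Theorem \ref{main} also holds for its iterates. Proposition \ref{peel} is again the main step. The extra work comes from the truncations and Hermite matrices built into the definition.

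Let $T,A\in\R[y]$ with $\deg T=p\ge1$. Let $L(f)$ be the trace of multiplication by $Af$ on $\R[y]/(T)$, and put $\Her(T;A)=(L(y^{a+b}))_{0\le a,b<p}$. The same definition applies over $\R(u)$. The following classical rule of Hermite and Frobenius takes the place of (\ref{descartes}) and Lemma \ref{bezout}.

\begin{lemma}\label{frob}
The signs of the leading principal minors $\Delta_1,\dots,\Delta_p$ of $\Her(T;A)$ determine $\TaQu(A;T)$.
\end{lemma}

\begin{proof}
On the space $E_r$ of polynomials of degree less than $r$, the form $(f,g)\mapsto L(fg)$ has determinant $\Delta_r$. Call its signature $\sigma_r$, with $\Delta_0=1$ and $\sigma_0=0$. We have $L(f^2)=\sum_z\mu_zA(z)f(z)^2$, where $z$ runs over the roots of $T$ in $\CC$ and $\mu_z$ is the multiplicity. The evaluations at these roots are independent on $E_p$. So $\sigma_p=\TaQu(A;T)$, as at the end of the proof of Lemma \ref{bezout}.

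Let $r<p$ with $\Delta_r\ne0$, and let $f$ be the monic polynomial of degree $r$ orthogonal to $E_r$. If $L$ vanishes on all multiples of $f$, then $\Delta_{r+1}=\dots=\Delta_p=0$ and $\sigma_p=\sigma_r$. Otherwise let $e\ge1$ be least with $L(y^{r+e-1}f)\ne0$. Then $r+e\le p$, because $L$ vanishes on multiples of $T$.

The polynomials $f,yf,\dots,y^{e-1}f$ are orthogonal to $E_r$. Their Gram matrix has entries $L(y^{a+b}f^2)$, which are zero for $a+b<e-1$ and nonzero for $a+b=e-1$. So $\Delta_{r+e}$ is the next nonzero minor. This block is nondegenerate and its first $\lfloor e/2\rfloor$ vectors span a totally isotropic subspace, so it contains $\lfloor e/2\rfloor$ mutually orthogonal hyperbolic planes. Thus $\sigma_{r+e}-\sigma_r$ is $0$ for even $e$, and $(-1)^{(e-1)/2}\sign(\Delta_r\Delta_{r+e})$ for odd $e$. Starting from $r=0$, this determines $\sigma_p$.
\end{proof}

We now recall the definition of $\Elim^*(\cF)$. For each $P=\sum_h c_h(u)y^h\in\cF$, visit the nonzero coefficients from the top down, and stop after the first one that lies in $\D$, if there is one. The visited coefficients outside $\D$ belong to $\Elim^*(\cF)$. For each visited $c_p$ with $p\ge1$, put $T=\sum_{h\le p}c_hy^h$. The other members of $\Elim^*(\cF)$ are the leading principal minors of the matrices $c_p^{N}\Her(T;A)$, where $N=\deg_yA+2p-2$ and either
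\begin{itemize}
\item[(a)] $A\in\Pi_{p,\bit(p)}(T)$, or
\item[(b)] $A\in\{WQ,WQ^2\}$, with $W\in\Pi_{p,\bit(p)-1}(T)$ and $Q=\widetilde P^{(h)}$ for some $\widetilde P\in\cF\setminus\{P\}$ and $0\le h<\deg_y\widetilde P$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{onevar} for $\Elim^*$]
The signs of the visited coefficients tell whether $P_\upsilon=0$. If not, they give its degree $p$ and the sign of its leading coefficient. If $p\ge1$, then $P_\upsilon=T_\upsilon$, and we apply Proposition \ref{peel} with $p$ in place of $d$. It requires $\TaQu(W_\upsilon Q_\upsilon;T_\upsilon)$ for $W\in\Pi_{p,\bit(p)-1}(T)$ and $Q\in\cG$.

For $Q=P$ these queries are zero. For $Q\in\{1,P',\dots,P^{(p-1)}\}$ they come from (a) and Lemma \ref{frob}, since a cube has the same sign as a first power. For $Q$ as in (b) they come from Lemma \ref{frob} directly. For every other $Q\in\cG$, the polynomial $Q_\upsilon$ is a constant of known sign, which reduces to the case $Q=1$. So $\Sigma$ is determined, and we conclude as before. When $\Sigma=\emptyset$, the constant signs are read from the leading coefficients.
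\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds} for $\Elim^*$]
There are at most $sd$ polynomials $T$, and for each of them at most $s(2d)^{\bit(d)}$ polynomials $A$. So
\[
\#\Elim^*(\cF)\le s(d+1)+s^2d^2(2d)^{\bit(d)}\le s^2(2d)^{\bit(d)+3}.
\]
Since $\bit(p)\le d$, we have $\deg A\le2d^2-2d+2$ and $N\le2d^2$. Write $A=\sum_hA_h(u)y^h$, and let $M$ be $c_p$ times the companion matrix of $T/c_p$. The entries of $M$ lie in $\D[u]$ and have degree at most $d$. The entry $(a,b)$ of $c_p^N\Her(T;A)$ is
\[
\sum_hA_h\,c_p^{N-h-a-b}\,{\rm Tr}(M^{h+a+b}),
\]
of degree at most $2d^2+Nd\le4d^3$. So the minors have degree at most $4d^4$. By this formula and Berkowitz's algorithm, each matrix and its minors take $O(d^5)$ operations in $\D[u]$, which is within the required total.
\end{proof}

\end{document}
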